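\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\sm}{\setminus}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Arithmetic Zariski pairs and antiholomorphic isogenies]
{Arithmetic Zariski pairs of sextics via antiholomorphic isogenies}
\author{Claude}
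\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Shimada's theorems on the lattice invariant of
plane curves and on arithmetic Zariski pairs of maximizing sextics.
The four pairs come from a single construction, which is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All plane curves in this note are complex, projective and reduced.
For $\sigma\in\Aut(\C)$ and a complex variety $V$, we write $V^\sigma$ for the
\emph{conjugate} variety, whose equations are the images under $\sigma$ of
those of $V$. Our terminology follows Artal Bartolo~\cite{Artal} and
Shimada~\cite{AZP}.

\begin{definition}
Two plane curves $C$ and $C'$ of equal degree form a \emph{Zariski pair} if a
diffeomorphism between suitable tubular neighborhoods carries $C$ onto $C'$,
but no homeomorphism of $\Pt$ does. The pair is \emph{arithmetic} if
$C'=C^\sigma$ for some $\sigma\in\Aut(\C)$.
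\end{definition}

Serre~\cite{Serre} discovered that conjugation can change the topology of a
variety. Artal Bartolo, Carmona Ruber and Cogolludo Agust\'{\i}n~\cite{ACC12}
found the same phenomenon for plane curves of degree $12$.
Shimada~\cite{AZP} then attached a lattice $N_C$ to a curve $C$ of even degree,
proved its topological invariance (Theorem~\ref{thm:inv} below), and used it to
find examples in degree $6$.

An \emph{$ADE$-sextic} is a plane sextic all of whose singular points are
simple, and its \emph{type} is the formal sum of their Dynkin types. It is
\emph{maximizing} if this sum has rank $19$.

\begin{theorem}[Shimada]\label{thm:pairs}
Let $R$ be one of the types
\[
{\rm (i)}\ A_{16}+A_2+A_1,\quad {\rm (ii)}\ A_{16}+A_3,\quad
{\rm (iii)}\ A_{18}+A_1,\quad {\rm (iv)}\ A_{10}+A_9.
\]
Then some maximizing sextic $C$ of type $R$ forms an arithmetic Zariski pair
with a conjugate $C^\sigma$. One can arrange that $C$ is irreducible and that
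$\Pt\sm C$ and $\Pt\sm C^\sigma$ are not homeomorphic.
\end{theorem}

The proof in~\cite{AZP} rests on Degtyarev's deformation classification of
sextics~\cite{DegDef}, together with the equations of~\cite{ACC6} for
(i)--(iii) and complex multiplication for (iv). A second proof~\cite{NonHomeo},
which covers many other types as well, finds the sextics by computer with
Yang's algorithm~\cite{Yang}. It then applies the theorem of
Shimada~\cite{tssK3} and Sch\"utt~\cite{Schuett} that the transcendental
lattices of the conjugates of a singular $K3$ surface fill a genus. That
theorem depends on the reciprocity law of complex multiplication, on the
Shioda--Mitani classification of singular abelian surfaces~\cite{SM}, and on
genus theory. The topological step was shortened by Degtyarev~\cite{DegACC},
who replaced Shimada's surgery on cycles by duality and an exact sequence.

We keep the idea, from~\cite[\S5]{AZP}, of conjugating the $K3$ surface
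attached to two elliptic curves $E_1$ and $E_2$. The simplification comes from
reading its transcendental lattice as the lattice of \emph{antiholomorphic}
homomorphisms $E_1\to E_2$. Conjugation transports holomorphic isogenies, but
it need not transport antiholomorphic ones. We show that an antiholomorphic
isogeny is lost by solving one quadratic equation in integers. The sextic is
then found on the same surface by writing down two elements of a finite
abelian group.

Thus we use no classification of sextics, no equations for them and no
computer. Nor do we invoke the period map, the genus theorem, or any of the
three ingredients of the latter. We quote four classical results
(Theorems~\ref{thm:Nikulin}, \ref{thm:SD}, \ref{thm:Inose} and~\ref{thm:class}),
on which the earlier proofs also draw.

In \S\ref{sec:N} we prove the invariance of $N_C$; the argument is Degtyarev's,
recast in the generality of~\cite{AZP}. In \S\ref{sec:sextics} we construct
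sextics from $K3$ surfaces, and in \S\ref{sec:K3} we construct the surfaces and
their conjugates. Theorem~\ref{thm:pairs} is deduced in \S\ref{sec:pairs}.

\section{The lattice $N_C$}\label{sec:N}

Cohomology has integer coefficients unless others are shown. A \emph{lattice}
is a finitely generated free abelian group with a non-degenerate integral
symmetric bilinear form. We write $L[\varepsilon]$ for the lattice $L$ with its
form multiplied by $\varepsilon$, and $\ang{k}$ for the lattice generated by
one vector of square $k$.

Let $S$ be a simply connected smooth complex projective surface, $\mathcal M$
an ample line bundle on $S$, and $C$ a reduced member of
$|\mathcal M^{\otimes2}|$. (The further assumption $\Pic(S)\cong\Z$
of~\cite{AZP} is not needed.) Let $\phi:X\to S$ be a resolution of the double
covering branched along $C$ that leaves the part over $S\sm C$ unchanged.
We put
\[
D:=\phi^{-1}(C)\quad\text{and}\quad U:=X\sm D,
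\]
and denote by $D_1,\dots,D_r$ the irreducible components of $D$. We identify
$H_2(X)$ with $H^2(X)$, and define $N_C$ to be the orthogonal complement of
$[D_1],\dots,[D_r]$ in $H^2(X)/\text{torsion}$.

\begin{lemma}\label{lem:radical}
The form on $N_C$ is non-degenerate, and $N_C$ is isomorphic to the quotient of
the compactly supported cohomology group $H^2_c(U)$ by the radical of the
cup-product pairing. In particular, $N_C$ is independent of the resolution.
\end{lemma}

\begin{proof}
In the exact sequence
\[
H^2_c(U)\longrightarrow H^2(X)\longrightarrow H^2(D)=\Z^r,
\]
the first map preserves the pairings, and the second is
$x\mapsto(x\cdot D_i)_i$. Hence we have a surjection $H^2_c(U)\to N_C$ that
preserves the pairings. Its kernel is the radical as soon as $N_C$ is
non-degenerate.

Let $V\subset H^2(X,\Q)$ be the span of the $[D_i]$. The radical of
$N_C\otimes\Q=V^\perp$ is $V\cap V^\perp$. An element of this space is a
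rational divisor class of square zero orthogonal to $\phi^*[C]\in V$. Since
$(\phi^*[C])^2>0$, it is zero by the Hodge index theorem.
\end{proof}

\begin{definition}
Let $C$ and $C'$ be reduced members of $|\mathcal M^{\otimes2}|$.
A \emph{$\varGamma$-equivalence} is a homeomorphism $f:S\sm C\to S\sm C'$ under
which the conjugacy classes of simple loops around the components of $C$
correspond to those around the components of $C'$. The loops may have either
direction. We put $\varepsilon(f):=1$ or $-1$ according as $f$ preserves or
reverses the complex orientation.
\end{definition}

\begin{theorem}[Shimada]\label{thm:inv}
A $\varGamma$-equivalence $f$ induces an isomorphism
$N_{C'}\cong N_C[\varepsilon(f)]$.
\end{theorem}

\begin{proof}
The simple loops generate $\pi_1(S\sm C)$ because $\pi_1(S)$ is trivial, and
each of them interchanges the two sheets of $U\to S\sm C$. The same holds for
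$U'\to S\sm C'$. So $f$ identifies the two monodromy homomorphisms to $\Z/2\Z$,
and lifts to a homeomorphism $U\to U'$. The lift multiplies the pairing on
$H^2_c$ by $\varepsilon(f)$. Now apply Lemma~\ref{lem:radical}.
\end{proof}

\begin{corollary}\label{cor:plane}
If a homeomorphism of $\Pt$ carries a curve $C$ of even degree onto a curve
$C'$ of the same degree, then $N_C\cong N_{C'}$.
\end{corollary}

\begin{proof}
The homeomorphism preserves the orientation, since $H^2(\Pt)$ is
positive-definite. At a smooth point of $C$ with smooth image, it identifies
the local fundamental groups of the complements, which are infinite cyclic and
generated by simple loops. Hence it restricts to a $\varGamma$-equivalence.
\end{proof}

\begin{remark}
The sign is not displayed in~\cite{AZP}. The proof there transports the
intersection form of $U$ along a homeomorphism, and so tacitly takes
$\varepsilon(f)=1$. With this convention, Theorem~\ref{thm:inv} is the
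invariance theorem of~\cite{AZP}. When $\varepsilon(f)=-1$ we assert only
$N_{C'}\cong N_C[-1]$. Corollary~\ref{cor:plane} and Theorem~\ref{thm:pairs}
involve no assumption on orientations.
\end{remark}

\section{Maximizing sextics on a given $K3$ surface}\label{sec:sextics}

For an even lattice $L$, let $G_L:=L^\vee/L$ be the discriminant group and
$q_L:G_L\to\Q/2\Z$ the discriminant form. For a projective $K3$ surface or an
abelian surface $X$, the \emph{transcendental lattice} $T(X)$ is the orthogonal
complement of the N\'eron--Severi lattice $\NS(X)$ in $H^2(X)$.

For an $ADE$-sextic $C$, let $X_C$ be the $K3$ surface obtained as the minimal
resolution of the double plane branched along $C$. If $C$ is maximizing, then
the $19$ exceptional curves and the pull-back of $C$ span a space of dimension
$20=h^{1,1}(X_C)$, which must be $\NS(X_C)\otimes\Q$. Therefore
\begin{equation}\label{eq:NT}
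N_C=T(X_C),\ \text{and this lattice is positive-definite of rank $2$.}
\end{equation}

\begin{theorem}[Nikulin {\cite[Corollaries 1.6.2 and 1.13.3]{Nikulin}}]
\label{thm:Nikulin}
{\rm (1)} If $L$ is a primitive non-degenerate sublattice of an even unimodular
lattice, then $q_{L^\perp}\cong-q_L$.

{\rm (2)} Let $L$ be an even indefinite lattice of rank $k\ge3$ such that $G_L$
is generated by $k-2$ elements. Then $L$ is determined up to isomorphism by its
signature and $q_L$.
\end{theorem}

\begin{theorem}[Saint-Donat~\cite{SD}; see also~\cite{Urabe}]\label{thm:SD}
Let $X$ be a projective $K3$ surface, and let $h\in\NS(X)$ have square $2$.
Suppose that no $e\in\NS(X)$ satisfies $e^2=0$ and $e\cdot h=1$. After $h$ is
made nef by reflections and a change of sign, $|h|$ defines a morphism
$X\to\Pt$ that identifies $X$ with $X_C$ for an $ADE$-sextic $C$. The type of
$C$ is that of the root system $\{v\in\NS(X)\mid v\cdot h=0,\ v^2=-2\}$.
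\end{theorem}

We attach a pair of integers $(a,b)$ to each of our four types by
Table~\ref{table:data}. These pairs are taken from the transcendental lattices
listed in~\cite{AZP,NonHomeo}; what we need about them is verified below.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|cc|ccc}
R&(a,b)&u&v&u^2&v^2&u\cdot v\\ \hline
A_{16}+A_2+A_1&(3,17)&(1;0,1,0)&(0;5,0,1)&-\frac16&-24-\frac1{34}&0\\
A_{16}+A_3&(1,34)&(1;0,2)&(1;2,1)&-2-\frac12&-4-\frac1{68}&-1\\
A_{18}+A_1&(1,19)&(0;0,1)&(1;3,0)&-\frac12&-8-\frac1{38}&0\\
A_{10}+A_9&(1,55)&(0;0,5)&(1;1,2)&-22-\frac12&-4-\frac1{110}&-9
\end{array}
\]
\caption{The four types}\label{table:data}
\end{table}

\begin{proposition}\label{prop:sextic}
Let $R$ and $(a,b)$ be as in a row of Table~\ref{table:data}. Every projective
$K3$ surface $X$ with $T(X)\cong\ang{2a}\perp\ang{2b}$ is isomorphic to $X_C$
for an irreducible maximizing sextic $C$ of type $R$.
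\end{proposition}

\begin{proof}
Write $R=A_{l_1}+\dots+A_{l_s}$, and let $\Sigma$ be the negative-definite root
lattice of this type. We put $M:=\Z h\perp\Sigma$ with $h^2=2$. With the
standard generators we have
\[
G_M=\Z/2\Z\oplus\bigoplus_{i}\Z/(l_i+1)\Z,\qquad
q_M(x_0;x_1,\dots,x_s)=\frac{x_0^2}{2}-\sum_{i}\frac{l_i\,x_i^2}{l_i+1}.
\]
The table gives $u,v\in G_M$ with $2au=2bv=0$, together with their products as
computed from this formula. We see that
\[
u^2\equiv-\frac1{2a},\quad v^2\equiv-\frac1{2b}\pmod{2\Z},
\qquad u\cdot v\in\Z.
\]
So sending the two standard generators of $G_{T(X)}$ to $u$ and $v$ defines a
homomorphism $(G_{T(X)},-q_{T(X)})\to(G_M,q_M)$ that preserves the forms. It is
injective because discriminant forms are non-degenerate, and bijective because
both groups have order $4ab$. Since $M$ and $\NS(X)$ both have signature
$(1,19)$, Theorem~\ref{thm:Nikulin} gives $\NS(X)\cong M$.

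Every vector of $M$ has even product with $h$, and $h^\perp=\Sigma$. Hence
Theorem~\ref{thm:SD} gives $X\cong X_C$ with $C$ of type $R$.

No component of $C$ is a line, for the ramification curve over it would have
degree $1$ with respect to $h$. If $C$ were reducible, it would therefore be a
union of two curves with intersection number at least $2\cdot4=8$. But $C$ has
only one point with two branches. This point has type $A_l$ with $l\le 9$, so
the branches meet with multiplicity $(l+1)/2\le5$. Thus $C$ is irreducible.
\end{proof}

\section{A singular $K3$ surface and its conjugate}\label{sec:K3}

\begin{theorem}[Shioda--Inose~\cite{SI}, Inose~\cite{Inose};
see also {\cite[\S2.1]{KK}}]\label{thm:Inose}
Let $E_1$ and $E_2$ be complex elliptic curves. Put $J_i:=j(E_i)/1728$, and
choose $\alpha,\beta\in\C$ with $\alpha^3=J_1J_2$ and
$\beta^2=(1-J_1)(1-J_2)$. Then the minimal smooth projective model
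$X(E_1,E_2)$ of
\[
y^2=x^3-3\alpha x+t+t^{-1}-2\beta
\]
is a $K3$ surface whose transcendental lattice is isomorphic to
$T(E_1\times E_2)$.
\end{theorem}

The equation shows that $X(E_1,E_2)^\sigma\cong X(E_1^\sigma,E_2^\sigma)$.
From the theory of complex multiplication we need only the irreducibility of
the class equation.

\begin{theorem}[see {\cite[Lemma 7.5 and Proposition 13.2]{Cox}}]
\label{thm:class}
Let $\theta$ and $\tau$ be points of the upper half-plane that are roots of
primitive integral quadratic polynomials with the same discriminant. Then
$j(\theta)$ and $j(\tau)$ are algebraic numbers conjugate over $\Q$.
\end{theorem}

Let $E_i=\C/\Lambda_i$. An \emph{antiholomorphic homomorphism} $E_1\to E_2$ is
a map $z\mapsto c\bar z$ with $c\overline{\Lambda}_1\subset\Lambda_2$. If
$c\ne0$, it is a covering with $\kappa|c|^2$ sheets, where $\kappa$ is the area
of $E_1$ divided by that of $E_2$. The next lemma is a coordinate-free form of
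a computation in~\cite[\S3]{SM}.

\begin{lemma}\label{lem:anti}
Suppose that $E_1$ and $E_2$ are isogenous and have complex multiplication.
Then $T(E_1\times E_2)$ is isomorphic to the group of antiholomorphic
homomorphisms $E_1\to E_2$, where the square of a non-zero element is twice its
number of sheets.
\end{lemma}

\begin{proof}
Let $P$ be the lattice spanned by $[E_1\times0]$ and $[0\times E_2]$. The
K\"unneth formula and Poincar\'e duality on $E_2$ give
\[
H^2(E_1\times E_2)=P\perp\Hom(\Lambda_1,\Lambda_2),\qquad
\NS(E_1\times E_2)=P\perp\Hom(E_1,E_2).
\]
An element $g\in\Hom(\Lambda_1,\Lambda_2)$ extends to an $\R$-linear map
$z\mapsto c_0z+c\bar z$, and so induces a map $E_1\to E_2$ of topological
degree $\deg g=\kappa(|c_0|^2-|c|^2)$. The graph of this map has class
$[E_1\times0]+(\deg g)[0\times E_2]+g$. This class has square zero, because the
graph is disjoint from a translate of itself. Hence
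\[
g\cdot g=-2\deg g=2\kappa\,(|c|^2-|c_0|^2).
\]
By assumption $\Hom(E_1,E_2)$ has rank $2$, so it spans the real plane $c=0$.
The orthogonal complement of this plane is the plane $c_0=0$.
\end{proof}

\begin{proposition}\label{prop:K3}
For each pair $(a,b)$ in Table~\ref{table:data}, there are a projective $K3$
surface $X$ and $\sigma\in\Aut(\C)$ such that $T(X)\cong\ang{2a}\perp\ang{2b}$,
while $T(X^\sigma)$ has no vector of square $2a$.
\end{proposition}

\begin{proof}
We put $n:=ab$, $\theta:=\sqrt{-n}$, and
\[
\Lambda_1:=\Z+\Z\theta,\qquad \Lambda_2:=\Z a+\Z\theta,\qquad
E_i:=\C/\Lambda_i,\qquad X:=X(E_1,E_2).
\]
The inclusion $\Lambda_2\subset\Lambda_1$ gives an isogeny $E_2\to E_1$ of
degree $a$. Since $\Lambda_2$ is an ideal of the ring
$\Lambda_1=\overline{\Lambda}_1$, we have
$c\overline{\Lambda}_1\subset\Lambda_2$ exactly when $c=ax+y\theta$ with
$x,y\in\Z$. The corresponding vector in Lemma~\ref{lem:anti} has square
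$2|c|^2/a=2ax^2+2by^2$. Thus $T(X)\cong\ang{2a}\perp\ang{2b}$.

In the four cases, we factor $n+1=m\cdot m'$ as
\[
52=4\cdot13,\qquad 35=5\cdot7,\qquad 20=4\cdot5,\qquad 56=7\cdot8,
\]
and put $\tau:=(1+\theta)/m$ and $\Lambda:=\Z+\Z\tau$. The numbers $\theta$ and
$\tau$ are roots of $t^2+n$ and $mt^2-2t+m'$, both of which are primitive of
discriminant $-4n$. By Theorem~\ref{thm:class}, there is $\sigma\in\Aut(\C)$
with $E_1^\sigma\cong\C/\Lambda$.

Suppose that $T(X^\sigma)$ has a vector of square $2a$. By
Theorem~\ref{thm:Inose} and Lemma~\ref{lem:anti}, there is an antiholomorphic
homomorphism $E_1^\sigma\to E_2^\sigma$ with $a$ sheets. Composing it with the
conjugate isogeny $E_2^\sigma\to E_1^\sigma$, we obtain an antiholomorphic
endomorphism of $\C/\Lambda$ with $a^2$ sheets; that is, a number $c$ with
\[
c\overline{\Lambda}\subset\Lambda\quad\text{and}\quad |c|=a.
\]
Since $1\in\overline{\Lambda}$, we can write $c=x+y\tau$ with $x,y\in\Z$, and
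then
\[
(mx+y)^2+ny^2=(ma)^2.
\]
This forces $y=0$. Indeed, we have $(ma)^2<n$ in the last three cases. In the
first case $(ma)^2=144<4\cdot51$, and $144-51=93$ is not a square. Hence
$c=\pm a$ and $a\bar\tau\in\Lambda$. It follows that
\[
2a/m=a\tau+a\bar\tau\in\Lambda\cap\R=\Z.
\]
But $2a/m$ is $3/2$, $2/5$, $1/2$ or $2/7$, a contradiction.
\end{proof}

\section{The four arithmetic Zariski pairs}\label{sec:pairs}

The following lemma is well known.

\begin{lemma}\label{lem:tube}
If $C$ and $C'$ are irreducible $ADE$-sextics of the same type, then a
diffeomorphism between tubular neighborhoods carries $C$ onto $C'$.
\end{lemma}

\begin{proof}
At corresponding singular points, choose analytic coordinates in which the two
curves have the same equation, and use them to identify small balls. The parts
of $C$ and $C'$ outside the balls are connected oriented surfaces of the same
genus, so the identification of their boundaries extends to a diffeomorphism.
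Their normal disc bundles are already identified over the boundaries. The
obstruction to extending this identification is the difference of the relative
Euler numbers. It equals $C\cdot C-C'\cdot C'=0$, because the balls contribute
equally to the two self-intersection numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $(a,b)$ be the pair attached to $R$, and take $X$ and $\sigma$ from
Proposition~\ref{prop:K3}. By Proposition~\ref{prop:sextic}, we have
$X\cong X_C$ for an irreducible maximizing sextic $C$ of type $R$. Conjugating
the morphism $X\to\Pt$, we see that $C^\sigma$ is also irreducible of type $R$,
and that $X^\sigma\cong X_{C^\sigma}$. In view of Lemma~\ref{lem:tube}, it
remains to show that there is no homeomorphism $\Pt\sm C\to\Pt\sm C^\sigma$.

Both complements have first homology group $\Z/6\Z$, so each has just one
connected double covering. A homeomorphism would lift to these coverings, and
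Lemma~\ref{lem:radical} would give $N_{C^\sigma}\cong N_C[\pm1]$.
By~\eqref{eq:NT} the sign is $+1$, and $T(X^\sigma)\cong T(X)$. This is
impossible, since $T(X)$ has a vector of square $2a$ and $T(X^\sigma)$ has none.
\end{proof}

\begin{remark}
The type $A_{10}+A_9$ occurs twice in the table of~\cite{NonHomeo}. The pair
obtained above is No.~22 there, whereas the pair used in~\cite{AZP} is No.~23.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artal}
E.~Artal Bartolo, Sur les couples de Zariski,
\emph{J. Algebraic Geom.} 3 (1994), 223--247.

\bibitem{ACC6}
E.~Artal Bartolo, J.~Carmona Ruber and J.~I.~Cogolludo Agust\'{\i}n,
On sextic curves with big Milnor number,
in \emph{Trends in singularities}, Birkh\"auser, 2002, 1--29.

\bibitem{ACC12}
E.~Artal Bartolo, J.~Carmona Ruber and J.~I.~Cogolludo Agust\'{\i}n,
Effective invariants of braid monodromy,
\emph{Trans. Amer. Math. Soc.} 359 (2007), 165--183.

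\bibitem{Cox}
D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{DegDef}
A.~Degtyarev, On deformations of singular plane sextics,
\emph{J. Algebraic Geom.} 17 (2008), 101--135.

\bibitem{DegACC}
A.~Degtyarev, On the Artal--Carmona--Cogolludo construction,
\emph{J. Knot Theory Ramifications} 23 (2014); arXiv:1301.2105.

\bibitem{Inose}
H.~Inose, Defining equations of singular $K3$ surfaces and a notion of isogeny,
in \emph{Proc. Internat. Sympos. on Algebraic Geometry (Kyoto, 1977)},
Kinokuniya, 1978, 495--502.

\bibitem{KK}
A.~Kumar and M.~Kuwata, Elliptic $K3$ surfaces associated with the product of
two elliptic curves: Mordell--Weil lattices and their fields of definition,
\emph{Nagoya Math. J.} 228 (2017); arXiv:1409.2931.

\bibitem{Nikulin}
V.~V.~Nikulin, Integer symmetric bilinear forms and some of their geometric
applications, \emph{Math. USSR-Izv.} 14 (1980), 103--167.

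\bibitem{SD}
B.~Saint-Donat, Projective models of $K3$ surfaces,
\emph{Amer. J. Math.} 96 (1974), 602--639.

\bibitem{Schuett}
M.~Sch\"utt, Fields of definition of singular $K3$ surfaces,
\emph{Commun. Number Theory Phys.} 1 (2007), 307--321.

\bibitem{Serre}
J.-P.~Serre, Exemples de vari\'et\'es projectives conjugu\'ees non
hom\'eomorphes, \emph{C. R. Acad. Sci. Paris} 258 (1964), 4194--4196.

\bibitem{AZP}
I.~Shimada, On arithmetic Zariski pairs in degree $6$,
\emph{Adv. Geom.} 8 (2008), 205--225; arXiv:math/0611596.

\bibitem{NonHomeo}
I.~Shimada, Non-homeomorphic conjugate complex varieties,
arXiv:math/0701115.

\bibitem{tssK3}
I.~Shimada, Transcendental lattices and supersingular reduction lattices of a
singular $K3$ surface, \emph{Trans. Amer. Math. Soc.} 361 (2009), 909--949.

\bibitem{SI}
T.~Shioda and H.~Inose, On singular $K3$ surfaces,
in \emph{Complex analysis and algebraic geometry}, Iwanami Shoten, 1977,
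119--136.

\bibitem{SM}
T.~Shioda and N.~Mitani, Singular abelian surfaces and binary quadratic forms,
in \emph{Lecture Notes in Math.} 412, Springer, 1974, 259--287.

\bibitem{Urabe}
T.~Urabe, Combinations of rational singularities on plane sextic curves with
the sum of Milnor numbers less than sixteen,
in \emph{Banach Center Publ.} 20, PWN, 1988, 429--456.

\bibitem{Yang}
J.-G.~Yang, Sextic curves with simple singularities,
\emph{Tohoku Math. J.} 48 (1996), 203--227.

\end{thebibliography}

\end{document}
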